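\documentclass[journal,a4paper,10pt,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\Set}[1]{\mathcal{#1}}

\title{The Odd--Even Correlation Tradeoff: Binary Sequence Designs Refuting Mauduit's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correlation measure $C_J$ of a binary sequence of length $N$ is its largest aperiodic correlation of order $J$. Measures of even order are at least of order $\sqrt N$, whereas those of odd order can be as small as $1$. Mauduit's conjecture asserts that a gain at odd order is always paid for in full at even order, in the sense that $C_{2k+1}C_{2\ell}\gg N$ for all fixed $k,\ell\ge1$. It is known to hold for $\ell\le k$.

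We disprove the conjecture. Whenever $\ell\ge 30(2k+1)^2\ln(2\ell)$, products of pulse trains with a low duty cycle achieve $C_{2\ell}=O(\sqrt{N\ln N})$, while $C_{2k+1}$ is smaller than $\sqrt N$ by a power of $N$. A second design achieves $C_{2\ell}\le N^{1/2+1/(2\ell)}$ together with $C_{2k+1}\le N^{O(k\ell^{-0.369})}$. Consequently, for every $k$, the optimal exponent of $N$ in the conjectured inequality tends to $1/2$ as $\ell\to\infty$.
\end{abstract}

\section{Introduction}
\IEEEPARstart{B}{inary} sequences with small correlations are a basic resource in ranging, synchronisation and cryptography. To quantify correlations among more than two shifts, Mauduit and S\'ark\"ozy \cite{MS} introduced the correlation measure $C_J$ of order $J$, which has become a standard criterion of pseudorandomness \cite{Gsurvey,Winterhof}. For fixed $J\ge2$, a random sequence of length $N$ has $C_J$ of order $\sqrt{N\ln N}$ \cite{CMS,Atyp,Schmidt}.

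The room for improvement over a random sequence depends on the parity of $J$. At even orders there is very little, since Alon, Kohayakawa, Mauduit, Moreira and R\"odl \cite{Amin} proved that $C_{2\ell}\gg\sqrt N$ for every sequence. At odd orders, the alternating sequence attains $C_{2k+1}=1$, but its even-order measures are then almost $N$. Cassaigne, Mauduit and S\'ark\"ozy \cite{CMS} raised the question of whether both parities can be near their minima at once. Mauduit asked more precisely whether every binary sequence satisfies
\begin{equation}\label{conj}
C_{2k+1}\,C_{2\ell}\gg N,
\end{equation}
with a constant depending only on $k$ and $\ell$, or at least the same bound with some exponent of $N$ exceeding $1/2$ (see \cite{Gy,GM,Gsurvey}). We refer to \eqref{conj} as Mauduit's conjecture.

Earlier work on this question has established lower bounds. Gyarmati \cite{Gy} proved $C_2C_3\gg N^{2/3}$, and Anantharam \cite{An} obtained the sharp bound $C_2C_3\gg N$. The closest result to ours is due to Gyarmati and Mauduit \cite{GM}. They proved \eqref{conj} for all $\ell\le k$, and obtained the exponent $\frac12+\frac{2k+1}{4\ell}$ for $\ell>k$. This answers the weaker question, but their exponent decays to $1/2$ as $\ell$ grows. To our knowledge, no sequences with $C_{2k+1}C_{2\ell}=o(N)$ were known for any pair $(k,\ell)$.

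In this paper we show that \eqref{conj} is false, and that the decay to $1/2$ is the true behaviour. Our sequences have a spectrum concentrated on few frequencies, so that modulation by $(-1)^n$ makes their odd-order correlations cancel. Such concentration usually comes with approximate periods, which produce large correlations of every even order. We avoid these by letting each entry depend on many oscillators, far more than a single shift can bring into phase.

Our contributions are the following.
\begin{itemize}
\item We disprove \eqref{conj}, with a power saving, for every $k\ge1$ and every $\ell\ge30(2k+1)^2\ln(2\ell)$. The counterexamples have $C_{2\ell}=O(\sqrt{N\ln N})$, as random sequences do (Theorem~\ref{thm:one}).
\item For every $k$, every $\varepsilon>0$ and all large $\ell$, we construct sequences with $C_{2k+1}\le N^{\varepsilon}$ and $C_{2\ell}\le N^{1/2+\varepsilon}$. Both measures are thus within a factor $O(N^\varepsilon)$ of their separate minima (Theorem~\ref{thm:two}).
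\item We deduce that the optimal exponent in \eqref{conj} converges to $1/2$, at a rate polynomial in $\ell$ (Corollary~\ref{cor:limit}).
\end{itemize}
Both constructions are probabilistic and work for all sufficiently large lengths.

Sec.~\ref{sec:model} defines the metrics and records the known bounds. The pulse-train design is analysed in Sec.~\ref{sec:pulse}, and the table-lookup design in Sec.~\ref{sec:table}. Sec.~\ref{sec:comparison} compares the results with the lower bounds, and Sec.~\ref{sec:conclusion} concludes. The longer proofs are collected in the appendices.

\subsubsection*{Notations}
We write $[N]=\{1,\dotsc,N\}$, $\T=\mathbb R/\Z$ and $e(\xi)=\exp(2\pi\mathrm i\xi)$, while $\mathrm e$ is Euler's number. The fractional part of $\xi$ is $\{\xi\}$, and $\|\xi\|$ is its distance to the nearest integer. For a function $G$ on $\T^d$, the Fourier coefficients are $\widehat G(\V c)$, $\V c\in\Z^d$, and $\|\widehat G\|_p$ is their $\ell_p$-norm. Asymptotic notation refers to $N\to\infty$, with implied constants depending only on the correlation orders. Throughout, $N$ is assumed large in terms of these orders. We often use $\binom ab\le(\mathrm ea/b)^b$.

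\section{Problem Model}\label{sec:model}
\subsection{Performance Metrics}
Let $\V x=(x_1,\dotsc,x_N)\in\{\pm1\}^N$. A \emph{test of order $J$} consists of a set of integer shifts $\Set D=\{d_1<\dotsb<d_J\}$ with $d_1\ge0$, and a length $1\le T\le N-d_J$. There are at most $N^{J+1}$ such tests. The correlation measure of order $J$ is
\begin{equation}\label{defC}
C_J(\V x)=\max_{(\Set D,T)}\Big|\sum_{n=1}^T z_n\Big|,\qquad z_n=\prod_{y\in n+\Set D}x_y .
\end{equation}
The odd order is denoted by $s=2k+1$ and the even order by $L=2\ell$, where $k,\ell\ge1$. We describe their tradeoff by the exponent
\[
c(k,\ell)=\liminf_{N\to\infty}\ \min_{\V x\in\{\pm1\}^N}\frac{\ln\big(C_{s}(\V x)\,C_{L}(\V x)\big)}{\ln N}.
\]
The alternating sequence gives $c(k,\ell)\le1$, and \eqref{conj} would imply equality.

\subsection{Known Lower Bounds}
By \cite[Theorem~1.1]{Amin}, every sequence of length $N\ge 2\ell$ satisfies
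\begin{equation}\label{akmmr}
C_{2\ell}(\V x)>\sqrt{\tfrac12\lfloor N/(2\ell+1)\rfloor}.
\end{equation}
Since $C_s\ge1$, it follows that $c(k,\ell)\ge1/2$. The theorem of Gyarmati and Mauduit \cite{GM} states that
\begin{equation}\label{gm}
C_{2k+1}(\V x)\,C_{2\ell}(\V x)\gg
\begin{cases}
N,&\ell\le k,\\
N^{\frac12+\frac{2k+1}{4\ell}},&\ell>k.
\end{cases}
\end{equation}
Our constructions do not rely on either bound.

\subsection{Alternating Modulation}
Both designs take the form $x_n=(-1)^nu_n$. In a test of odd order, the factor $(-1)^n$ survives in $z_n$. For any interval $I$ of at most $P$ integers, summing a geometric series gives
\begin{equation}\label{kernel}
\Big|\sum_{n\in I}(-1)^ne(n\xi)\Big|\le H_P(\xi):=\min\Big\{P,\frac1{2\|\xi+1/2\|}\Big\}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\V\omega$ be uniform on $\T^d$, let $P\ge1$ and let $q>1/2$. For every $\V c\in\Z^d$, including $\V c=\V0$,
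\[
\E\, H_P(\V c\cdot\V\omega)\le1+\ln P,\qquad
\E\, H_P(\V c\cdot\V\omega)^{2q}\le\frac{2q}{2q-1}P^{2q-1}.
\]
\end{lemma}
\begin{IEEEproof}
For $\V c=\V0$, use $H_P(0)=1$. Otherwise $\V c\cdot\V\omega$ is uniform on $\T$. The two expectations are then the integrals of $\min\{P,1/y\}$ and of its $2q$-th power over $0<y<1$.
\end{IEEEproof}

\section{The Pulse-Train Design}\label{sec:pulse}
In this section we assume
\begin{equation}\label{range}
L\ge60s^2\ln L .
\end{equation}
Since $s\ge3$ and $L\ge2$, this forces $L>1000$.

\subsection{Construction}
Set
\[
\lambda=\lceil\ln N\rceil,\qquad m=4L\lambda,\qquad \rho=\frac1{12L^2},\qquad P=\lceil N^{4/9}\rceil .
\]
Let $w:\T\to\{\pm1\}$ be the mask with duty cycle $\rho$ that equals $-1$ on $[0,\rho)$ and $+1$ elsewhere. We divide $[N]$ into consecutive \emph{frames} of length $P$, the last of which may be shorter. For $n$ in the $b$-th frame, define
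\begin{equation}\label{design1}
x_n=(-1)^n\sigma_b\prod_{i=1}^m w(n\alpha_i+\phi_{b,i}).
\end{equation}
The frequencies $\alpha_i\in\T$, the phases $\phi_{b,i}\in\T$ and the signs $\sigma_b\in\{\pm1\}$ are independent and uniform. All frames use the same frequencies. We first fix a suitable $\V\alpha$, and write $\E_{\sigma,\phi}$ for the expectation over the remaining variables.

\subsection{Even-Order Analysis}
Call $\V\alpha$ \emph{spread} if, for each $h\in[N]$, fewer than $\lambda$ indices $i$ satisfy $\|h\alpha_i\|<\rho$. The probability that $\V\alpha$ is not spread is at most
\begin{equation}\label{spread}
N\binom m\lambda(2\rho)^\lambda\le N\Big(\frac{2\mathrm e}{3L}\Big)^\lambda\le\frac1N .
\end{equation}
For spread frequencies, each additional point lowers the expected correlation by a fixed power of $N$, up to order $2L$.

\begin{proposition}[Expected correlations]\label{prop:bias}
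Let $\V\alpha$ be spread, and let $\Set Y\subseteq[N]$ with $|\Set Y|\le2L$. Then
\[
\Big|\E_{\sigma,\phi}\prod_{y\in\Set Y}x_y\Big|\le\exp\big(-2\rho|\Set Y|(m-\lambda|\Set Y|)\big).
\]
The right-hand side is at most $N^{-1/2}$ for $|\Set Y|=L$, and at most $N^{-2/3}$ for $|\Set Y|=2L$.
\end{proposition}
\begin{IEEEproof}
Let $\Set Y_b$ be the part of $\Set Y$ in frame $b$, and put $j=|\Set Y_b|$. Let $X_i$ count the $y\in\Set Y_b$ with $w(y\alpha_i+\phi_{b,i})=-1$, and let $\pi_i$ be the probability that $X_i$ is odd. The indicator of this event is at least $X_i-X_i(X_i-1)$. Two points $y\ne y'$ are counted together with probability at most $\rho$, and only if $\|(y-y')\alpha_i\|<\rho$. Hence
\[
\sum_{i=1}^m\pi_i\ge j\rho m-j(j-1)\rho\lambda\ge j\rho(m-\lambda|\Set Y|).
\]
Since $\pi_i\le j\rho\le1/2$, we have $0\le\E(-1)^{X_i}=1-2\pi_i\le\exp(-2\pi_i)$. Multiplying over $i$ and $b$ proves the bound, because the signs $\sigma_b$ contribute a factor of modulus at most one. For $|\Set Y|=L$ and $|\Set Y|=2L$, the exponent equals $-\lambda/2$ and $-2\lambda/3$, respectively.
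\end{IEEEproof}

\subsection{Odd-Order Analysis}
Given a test $(\Set D,T)$, divide $[T]$ into the maximal intervals on which none of the points $n+d_j$ changes frame. We call these intervals \emph{segments}. A segment $I$ has at most $P$ elements, and we put $Z_I=\sum_{n\in I}z_n$. For a random sequence, $Z_I$ would have variance $|I|$. The design \eqref{design1} improves on the resulting bound $P$ by a power of $N$.

\begin{proposition}[Variance reduction]\label{prop:variance}
With probability at least $1/2$ over $\V\alpha$, every segment $I$ of every test of order $s$ satisfies
\[
\E_{\sigma,\phi}Z_I=0,\qquad \E_{\sigma,\phi}Z_I^2\le 8PN^{-1/(45\ln L)}.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:variance}.
\end{IEEEproof}

\subsection{Failure of the Conjecture}
Since the frames are independent given $\V\alpha$, second moments suffice to control all tests at once.

\begin{lemma}\label{lem:frames}
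Fix $\V\alpha$ and an order $J$. Suppose that $\E_{\sigma,\phi}Z_I^2\le V$ for all segments of all tests of order $J$. Then, with probability $1-o(1)$, every such test satisfies
\[
\sum_{n=1}^T\big(z_n-\E_{\sigma,\phi}z_n\big)=O\Big(\sqrt{(V/P)N\ln N}+P\ln N\Big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:frames}.
\end{IEEEproof}

\begin{theorem}\label{thm:one}
Let $k,\ell\ge1$ satisfy $\ell\ge30(2k+1)^2\ln(2\ell)$. For every sufficiently large $N$, there is $\V x\in\{\pm1\}^N$ with
\[
C_{2\ell}(\V x)=O\big(\sqrt{N\ln N}\big),\qquad C_{2k+1}(\V x)\le N^{\frac12-\frac1{100\ln(2\ell)}}.
\]
In particular, \eqref{conj} is false for these $k$ and $\ell$.
\end{theorem}
\begin{IEEEproof}
The hypothesis is \eqref{range}. By \eqref{spread}, we may fix a spread $\V\alpha$ satisfying the conclusion of Proposition~\ref{prop:variance}.

For a test of order $L$, Proposition~\ref{prop:bias} gives $|\sum_n\E_{\sigma,\phi}z_n|\le\sqrt N$. In a segment $I$, at most $L^2P$ pairs $(n,n')$ have intersecting translates $n+\Set D$ and $n'+\Set D$. Every other pair involves $2L$ distinct points. Thus
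\[
\E_{\sigma,\phi}Z_I^2\le L^2P+P^2N^{-2/3}\le(L^2+1)P .
\]
By Lemma~\ref{lem:frames}, we have $C_L=O(\sqrt{N\ln N})$ with probability $1-o(1)$. At order $s$, the same lemma and Proposition~\ref{prop:variance} give
\[
C_s=O\Big(N^{\frac12-\frac1{90\ln L}}\sqrt{\ln N}+N^{4/9}\ln N\Big)
\]
with probability $1-o(1)$. For large $N$ both events occur together, and the last bound is below the one claimed.
\end{IEEEproof}

\section{The Table-Lookup Design}\label{sec:table}
Theorem~\ref{thm:one} saves only a small power of $N$. We now give a design that concentrates the spectrum much more strongly. In this section, $L\ge100$ and
\[
\gamma=1-\log_32=0.36907\ldots,\qquad \delta=\Big(\frac{\ln L}{L}\Big)^{\gamma}.
\]

\subsection{The Combining Function}
We need a Boolean function that has low degree, yet remains nearly balanced when many of its inputs are fixed. Consider
\[
S(a,b,c,d)=\tfrac12(ab+bc+cd-da).
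\]
On $\{\pm1\}^4$ it equals $ab$ if $a=c$, and $cd$ otherwise, so it takes values in $\{\pm1\}$. Let $F_0$ be the identity on one variable. Let $F_{t+1}$ be $S$ applied to four copies of $F_t$ on disjoint sets of variables, so that $F_t$ has $4^t$ inputs.

These functions are due to Ambainis \cite{Ambainis}. The gap between their degree and their minimum certificate size was used by O'Donnell \emph{et al.} \cite{OWZST}, and gaps of this kind go back to Nisan and Wigderson \cite{NW}. We require the following quantitative form.

\begin{lemma}\label{lem:sort}
The function $F_t$ is a homogeneous multilinear polynomial of degree $2^t$, whose coefficients have absolute sum at most $2^{2^t-1}$. If $\xi_1,\dotsc,\xi_{4^t}\in\{\pm1\}$ are independent, then
\[
|\E F_t(\xi_1,\dotsc,\xi_{4^t})|\le3^{-t}\sum_{i}|\E\xi_i| .
\]
\end{lemma}
\begin{IEEEproof}
Each step doubles the degree and turns an absolute coefficient sum $W$ into at most $2W^2$. This gives the first claim. By multilinearity and induction, the second follows from
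\[
3|S(\V\mu)|\le|\mu_1|+\dotsb+|\mu_4|,\qquad\V\mu\in[-1,1]^4 .
\]
This inequality holds on $\{0,\pm1\}^4$. Indeed, $S=0$ if at most one entry is nonzero, $|S|\le1/2$ if two are nonzero, and $|S|\le1$ always. For general $\V\mu$, replace each $\mu_i$ independently by $\operatorname{sign}\mu_i$ with probability $|\mu_i|$ and by $0$ otherwise, and take expectations.
\end{IEEEproof}

\subsection{Construction}
Let $t$ be the largest integer with $3^t\le18L/\ln L$, and set
\[
Q=L^7,\qquad \kappa=\Big\lceil\frac{\ln N}{\ln L}\Big\rceil,\qquad B=\Big\lceil\frac{9\kappa}{3^t}\Big\rceil,\qquad M=4^tB,\qquad D=2^tB .
\]
For large $N$, these parameters satisfy
\begin{equation}\label{params}
3^{-BL}\le N^{-1/2},\qquad M\le L\kappa,\qquad L^{24D}\le N^{112\delta}.
\end{equation}
The first inequality follows from $BL\ge\frac12\kappa\ln L$. The second follows from $9(4/3)^t\le9\cdot3^{t/3}\le9(4L)^{1/3}\le0.7L$. For the third, note that $L^{24D}=O(N^{216(2/3)^t})$, that $(2/3)^t=3^{-t\gamma}<6^{-\gamma}\delta$, and that $216\cdot6^{-\gamma}<112$.

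Let $\Phi:\{\pm1\}^M\to\{\pm1\}$ be the product of $B$ copies of $F_t$ on disjoint blocks of variables. It is multilinear and homogeneous of degree $D$, with absolute coefficient sum at most $2^D$. Suppose that at most $3\kappa$ of its inputs are fixed, $f_b$ of them in block $b$, while the others are independent and uniform. Lemma~\ref{lem:sort} and the arithmetic--geometric mean inequality give
\begin{equation}\label{resilient}
|\E\Phi|\le\prod_{b=1}^B\frac{f_b}{3^t}\le\Big(\frac{3\kappa}{3^tB}\Big)^B\le3^{-B}.
\end{equation}

The inputs of $\Phi$ are read from a table. Let $\Set A=[M]\times\{0,\dotsc,Q-1\}$. Choose independent uniform frequencies $\theta_i\in\T$ for $i\in[M]$, and $\beta_{i,a}\in\T$ for $(i,a)\in\Set A$. We collect them in a vector $\V\omega$. Put
\[
a_i(n)=\lfloor Q\{n\theta_i\}\rfloor,\qquad v_i(n)=\lfloor Q^2\{n\beta_{i,a_i(n)}\}\rfloor ,
\]
and call $A_i(n)=(i,a_i(n),v_i(n))$ the $i$-th \emph{address} of $n$. Let $g$ assign an independent uniform sign to each possible address, independently of $\V\omega$. The sequence is
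\begin{equation}\label{design2}
x_n=(-1)^n\,\Phi\big(g(A_1(n)),\dotsc,g(A_M(n))\big).
\end{equation}

\subsection{Even-Order Analysis}
For $\Set S\subseteq\Set A$, define the list
\[
\Set L(\Set S)=\big\{n\in[N]:\ (i,a_i(n))\in\Set S\text{ for at least $\kappa$ indices $i$}\big\}.
\]

\begin{lemma}\label{lem:address}
There is a constant $K=K(L)$ such that, with probability $1-o(1)$, the vector $\V\omega$ has both of the following properties.
\begin{enumerate}
\item For each $h\in[N]$, fewer than $\kappa$ pairs $(i,a)\in\Set A$ satisfy $\|h\beta_{i,a}\|<Q^{-2}$.
\item Each $\Set S\subseteq\Set A$ with $|\Set S|\le2L^4\kappa$ satisfies $|\Set L(\Set S)|\le K$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:address}.
\end{IEEEproof}

The second property is a list-recovery statement, and its proof adapts the linear-independence argument of Zyablov and Pinsker \cite{ZP}. The two properties ensure that the points in a correlation rarely share many addresses. Deriving independence from unshared table entries is a familiar idea in hashing \cite{Siegel,Thorup}. Here we combine it with \eqref{resilient}.

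\begin{proposition}[Even orders]\label{prop:even}
If $\V\omega$ has the two properties in Lemma~\ref{lem:address}, then $C_L(\V x)\le N^{1/2+1/L}$ with probability $1-o(1)$ over $g$, uniformly in $\V\omega$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:even}.
\end{IEEEproof}

\subsection{Odd-Order Analysis}
Each monomial of $\Phi$ involves only $D$ table lookups, and $D$ is much smaller than $\kappa$ when $L$ is large. As a result, \eqref{design2} is uniformly close to an exponential sum with small absolute coefficient sum, to which \eqref{kernel} applies term by term.

\begin{proposition}[Odd orders]\label{prop:odd}
Fix any table $g$. With probability $1-o(1)$ over $\V\omega$, uniformly in $g$, we have $C_s(\V x)\le N^{120\delta s}$ for all odd $s\le N$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:odd}.
\end{IEEEproof}

\begin{theorem}\label{thm:two}
Let $\ell\ge50$ and $\delta=\big(\ln(2\ell)/(2\ell)\big)^{1-\log_32}$. For every sufficiently large $N$, there is $\V x\in\{\pm1\}^N$ with
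\[
C_{2\ell}(\V x)\le N^{\frac12+\frac1{2\ell}},\qquad C_{2k+1}(\V x)\le N^{120(2k+1)\delta}\quad\text{whenever }2k+1\le N .
\]
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:address} and Propositions~\ref{prop:even} and~\ref{prop:odd}, the sequence \eqref{design2} satisfies all these bounds with probability $1-o(1)$.
\end{IEEEproof}

\section{Comparison with the Lower Bounds}\label{sec:comparison}
\begin{corollary}[Limiting exponent]\label{cor:limit}
For $k\ge1$ and $\ell\ge50$,
\[
\frac12\le c(k,\ell)\le\frac12+\frac1{2\ell}+120(2k+1)\Big(\frac{\ln(2\ell)}{2\ell}\Big)^{1-\log_32}.
\]
Hence $c(k,\ell)\to1/2$ as $\ell\to\infty$, uniformly for $1\le k\le\ell^{0.369}$.
\end{corollary}
\begin{IEEEproof}
Combine \eqref{akmmr} with Theorem~\ref{thm:two}, and note that $1-\log_32>0.369$.
\end{IEEEproof}

Thus \eqref{conj} cannot be repaired by any exponent above $1/2$ that is independent of $\ell$, even for $k=1$. Table~\ref{tab:summary} places our bounds next to \eqref{gm}. The hypothesis of Theorem~\ref{thm:one} holds for all $\ell\ge2300$ when $k=1$, and for all $\ell\ge7200$ when $k=2$. Theorem~\ref{thm:two} becomes the stronger result only for much larger $\ell$. We have not optimised the constants.

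\begin{table}[ht]
\caption{Bounds on the tradeoff exponent. The constant in the last row is absolute.}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
Range & Bound & Source\\\hline
$\ell\le k$ & $c(k,\ell)=1$ & \cite{An,GM}\\\hline
$\ell>k$ & $c(k,\ell)\ge\frac12+\frac{2k+1}{4\ell}$ & \cite{GM}\\\hline
$\ell\ge30(2k+1)^2\ln(2\ell)$ & $c(k,\ell)\le1-\frac1{100\ln(2\ell)}$ & Theorem~\ref{thm:one}\\\hline
$\ell\ge50$ & $c(k,\ell)\le\frac12+O(k\ell^{-0.369})$ & Theorem~\ref{thm:two}\\\hline
\end{tabular}
\end{table}

\begin{remark}[Remaining cases]
Our results do not decide \eqref{conj} for the pairs with $k<\ell<30(2k+1)^2\ln(2\ell)$, the first of which concerns $C_3C_4$. They also leave open the exact order of $c(k,\ell)-1/2$. For fixed $k$, it lies between constant multiples of $\ell^{-1}$ and $\ell^{-0.369}$.
\end{remark}

\section{Conclusions}\label{sec:conclusion}
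For every odd order $2k+1\ge3$, Mauduit's inequality fails at all but finitely many even orders. Products of sparse pulse trains violate it once $\ell$ exceeds a constant multiple of $k^2\ln(k+1)$. Table lookups combined by a function of low degree bring the odd-order and even-order measures simultaneously within $N^\varepsilon$ of their minima, provided that $\ell$ is large enough. The limit $1/2$ of the Gyarmati--Mauduit exponents is therefore best possible.

\appendices
\section{Analysis of the Pulse-Train Design}
\subsection{Proof of Proposition~\ref{prop:variance}}\label{app:variance}
\begin{IEEEproof}
Fix a test of order $s$ and a segment $I$. Let $b_j$ be the frame containing $n+d_j$ for $n\in I$. Since $s$ is odd, some frame occurs an odd number of times among the $b_j$. Averaging over its sign gives $\E_{\sigma,\phi}Z_I=0$.

\emph{Step 1: a bound independent of the test.}
Let $\psi_1,\dotsc,\psi_m$ be further independent uniform phases. Replacing every $\phi_{b,i}$ by $\phi_{b,i}+\psi_i$ does not change the distribution of $Z_I$. After this replacement,
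\[
Z_I=\pm\sum_{n\in I}(-1)^n\prod_{i=1}^mG_i(n\alpha_i+\psi_i),\qquad
G_i(\xi)=\prod_{j=1}^sw(\xi+d_j\alpha_i+\phi_{b_j,i}).
\]
Each $G_i$ takes values in $\{\pm1\}$, equals $1$ outside a set of measure at most $s\rho$, and has total variation at most $4s$. Whatever the shifts and phases, we therefore have $|\widehat G_i(c)|^2\le\Gamma(c)$, where
\[
\Gamma(0)=1,\qquad \Gamma(c)=\min\Big\{2s\rho,\frac{2s}{\pi|c|}\Big\}^2\quad(c\ne0).
\]
Parseval's identity in $\V\psi$, together with \eqref{kernel}, yields
\begin{equation}\label{Valpha}
\E_{\sigma,\phi}Z_I^2\le V(\V\alpha):=\sum_{\V c\in\Z^m}H_P(\V c\cdot\V\alpha)^2\prod_{i=1}^m\Gamma(c_i).
\end{equation}
The right-hand side depends on neither the test nor the segment.

\emph{Step 2: a fractional moment.}
Put $\eta=1/(4\ln L)$ and $q=1-\eta$. Since $L>1000$ and $2s\rho\ge1/(2L^2)$,
\[
\frac{2q}{2q-1}\le2.1,\qquad (2s\rho)^{-2\eta}\le\mathrm e\cdot2^{1/(2\ln L)}\le2.9 .
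\]
The two expressions in the minimum defining $\Gamma$ agree at $|c|=1/(\pi\rho)$. Comparison with an integral over $(0,\infty)$ gives
\[
\sum_{c\ne0}\Gamma(c)^q\le2(2s\rho)^{2q}\cdot\frac1{\pi\rho}\cdot\frac{2q}{2q-1}\le\frac8\pi\cdot2.9\cdot2.1\,s^2\rho\le16s^2\rho .
\]
We apply $(\sum_jy_j)^q\le\sum_jy_j^q$ to \eqref{Valpha} and use Lemma~\ref{lem:kernel}, obtaining
\[
\E_{\V\alpha}\big(V(\V\alpha)/P\big)^q\le2.1\,P^{-\eta}\exp(16s^2\rho m).
\]
Here $P^{-\eta}\le N^{-1/(9\ln L)}$, while \eqref{range} implies
\[
16s^2\rho m=\frac{16s^2\lambda}{3L}\le\frac{4(1+\ln N)}{45\ln L}.
\]
Since $\frac19-\frac4{45}=\frac1{45}$, the expectation is at most $4N^{-1/(45\ln L)}$. By Markov's inequality, $(V(\V\alpha)/P)^q\le8N^{-1/(45\ln L)}$ with probability at least $1/2$. For large $N$ this bound is below one. As $q<1$, it then also bounds $V(\V\alpha)/P$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:frames}}\label{app:frames}
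\begin{IEEEproof}
Fix a test, and say that a segment $I$ \emph{uses} a frame if that frame contains $I+d_j$ for some $j$. For a given frame and a given $j$, the $n\in[T]$ with $n+d_j$ in that frame form an interval of at most $P$ integers. Along this interval each other point $n+d_{j'}$ changes frame at most once, so the interval consists of at most $J$ segments. Each frame is therefore used by at most $J^2$ segments. It follows that there are at most $J^2\lceil N/P\rceil$ segments, and that each shares a frame with fewer than $J^3$ others.

Greedy colouring partitions the segments into at most $J^3$ classes, such that segments in one class use disjoint sets of frames. Within a class, the variables $Z_I-\E_{\sigma,\phi}Z_I$ are independent and bounded by $2P$. Their total variance is at most $v=J^2\lceil N/P\rceil V$. By Bernstein's inequality, their sum exceeds $\zeta$ in modulus with probability at most
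\[
2\exp\Big(-\frac{\zeta^2}{2v+4P\zeta/3}\Big).
\]
This is at most $N^{-J-2}$ when $\zeta$ is a sufficiently large constant multiple of $\sqrt{v\ln N}+P\ln N$. A union bound over the classes and the at most $N^{J+1}$ tests proves the lemma.
\end{IEEEproof}

\section{Analysis of the Table-Lookup Design}
\subsection{Proof of Lemma~\ref{lem:address}}\label{app:address}
\begin{IEEEproof}
Recall that $N\le L^\kappa$ and $M\le L\kappa$. The first property fails with probability at most
\[
N\binom{MQ}{\kappa}\Big(\frac2{Q^2}\Big)^\kappa\le\Big(\frac{2\mathrm eL^2}{Q}\Big)^\kappa=o(1).
\]

For the second property, put $R=LQ$ and $K=(2Q)^R$. Call a tuple of integers $(n_j)$ \emph{free} if it satisfies no nontrivial relation $\sum_jc_jn_j=0$ with integers $|c_j|<Q$. Given a free tuple of length less than $R$, at most $K$ integers destroy freeness when appended to it, because each of them is determined by the coefficients of a relation. Hence any set of more than $K$ integers contains a free $R$-tuple.

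The scaled Fej\'er kernel
\[
\Psi(\xi)=\frac{\pi^2}4\Big(\frac{\sin\pi Q\xi}{Q\sin\pi\xi}\Big)^2
\]
is nonnegative, and is at least $1$ when $\|\xi\|\le1/(2Q)$. Its frequencies lie in $(-Q,Q)$, and its mean is $\pi^2/(4Q)<3/Q$. Let $(n_j)$ be a free $R$-tuple, let $\Set J\subseteq[R]$, and let $I_j$ be arcs of length $1/Q$ with centres $\xi_j$. For uniform $\theta\in\T$,
\begin{equation}\label{fejer}
\Pr\big(n_j\theta\in I_j\text{ for all }j\in\Set J\big)\le\E\prod_{j\in\Set J}\Psi(n_j\theta-\xi_j)\le(3/Q)^{|\Set J|}.
\end{equation}
The last step holds because, by freeness, only the product of the constant terms has nonzero mean.

Suppose that the second property fails for $\Set S$. Then $\Set L(\Set S)$ contains a free tuple $(n_1,\dotsc,n_R)$. For each $j$, there is a set $\Set S_j\subseteq\Set S$ of $\kappa$ pairs with distinct first coordinates, such that $a_i(n_j)=a$ for all $(i,a)\in\Set S_j$. For fixed $\Set S$, $(n_j)$ and $(\Set S_j)$, this event has probability at most $(3/Q)^{\kappa R}$, by \eqref{fejer} and the independence of the $\theta_i$.

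There are at most $2^{MQ}\le2^{\kappa R}$ choices of $\Set S$, at most $L^{\kappa R}$ tuples, and at most $(2\mathrm eL^4)^{\kappa R}$ choices of $(\Set S_j)$. The total failure probability is therefore at most $(12\mathrm e/L^2)^{\kappa R}=o(1)$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:even}}\label{app:even}
\begin{IEEEproof}
Fix $\V\omega$ and a test $(\Set D,T)$ of order $L$. All expectations are over $g$.

\emph{Step 1: shared addresses within a translate.}
Let
\[
\Set S_0=\big\{(i,a)\in\Set A:\ \|(d-d')\beta_{i,a}\|<Q^{-2}\text{ for some distinct }d,d'\in\Set D\big\}.
\]
The first property in Lemma~\ref{lem:address} gives $|\Set S_0|\le L^2\kappa$. If distinct points $y,y'\in n+\Set D$ have $A_i(y)=A_i(y')$, then $(i,a_i(y))\in\Set S_0$.

Call $n\in[T]$ \emph{regular} if $n+\Set D$ is disjoint from $\Set L(\Set S_0)$. By the second property, at most $LK$ values of $n$ are not regular. Let $Z$ be the sum of $z_n$ over the regular $n$, and put $r=L^2$. We will show that
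\begin{equation}\label{moment}
\E Z^{2r}=\sum_{n_1,\dotsc,n_{2r}\text{ regular}}\E\,[z_{n_1}\dotsm z_{n_{2r}}]=O(N^r),
\end{equation}
uniformly in the test and in $\V\omega$.

\emph{Step 2: shared addresses between translates.}
For a tuple in \eqref{moment} and an index $\nu\in[2r]$, let
\[
\Set S_\nu^-=\big\{(i,a_i(y)):\ i\in[M],\ y\in n_\mu+\Set D,\ \mu<\nu\big\}.
\]
Define $\Set S_\nu^+$ in the same way with $\mu>\nu$. Both sets have at most $2rLM\le2L^4\kappa$ elements. Call $\nu$ \emph{left-blocked} if $n_\nu+\Set D$ meets $\Set L(\Set S_\nu^-)$, and \emph{right-blocked} if it meets $\Set L(\Set S_\nu^+)$. Call $\nu$ \emph{clear} if it is neither.

Once $n_1,\dotsc,n_{\nu-1}$ are chosen, at most $LK$ values of $n_\nu$ make $\nu$ left-blocked. Thus at most $(LK)^jN^{2r-j}$ tuples have $j$ prescribed indices all left-blocked. Choosing the entries in reverse order gives the same bound for right-blocked indices. If exactly $u$ indices are not clear, then at least $u/2$ of them are blocked from the same side. The number of such tuples is consequently
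\begin{equation}\label{count}
O(N^{2r-u/2}).
\end{equation}

\emph{Step 3: the contribution of a tuple.}
The product $z_{n_1}\dotsm z_{n_{2r}}$ has one factor $x_y$ for each pair $(\nu,y)$ with $y\in n_\nu+\Set D$. Call an address \emph{private} to $(\nu,y)$ if this factor reads it and no other factor does.

Suppose that $\nu$ is clear. If $A_i(y)$ is not private to $(\nu,y)$, then $(i,a_i(y))$ belongs to $\Set S_0$, $\Set S_\nu^-$ or $\Set S_\nu^+$. The point $y$ lies in none of the three corresponding lists. Hence fewer than $3\kappa$ of its $M$ addresses fail to be private.

Condition on all entries of $g$ except those private to a pair $(\nu,y)$ with $\nu$ clear. The factors belonging to the other indices become constant. The $L(2r-u)$ factors belonging to clear indices become independent, and by \eqref{resilient} each has mean at most $3^{-B}$ in modulus. By \eqref{params},
\begin{equation}\label{contribution}
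|\E\,[z_{n_1}\dotsm z_{n_{2r}}]|\le3^{-BL(2r-u)}\le N^{-r+u/2}.
\end{equation}
Multiplying \eqref{count} by \eqref{contribution} and summing over $0\le u\le2r$ proves \eqref{moment}.

\emph{Step 4: all tests.}
By Markov's inequality,
\[
\Pr\big(|Z|>\tfrac12N^{1/2+1/L}\big)=O(N^{-2r/L})=O(N^{-2L}).
\]
There are at most $N^{L+1}$ tests, so with probability $1-o(1)$ this event occurs for none of them. The terms omitted from $Z$ contribute at most $LK\le\frac12N^{1/2+1/L}$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:odd}}\label{app:odd}
\begin{IEEEproof}
The bound is trivial when $120\delta s\ge1$. Only finitely many odd $s$ remain, so it suffices to treat one of them. In particular, we may assume $120\delta<1$.

\emph{Step 1: the spectrum.}
Let $\V\xi$ range over the same torus as $\V\omega$, with coordinates $\xi_i$ and $\xi_{i,a}$. Define
\[
X_i(\V\xi)=\sum_{a=0}^{Q-1}\sum_{v=0}^{Q^2-1}g(i,a,v)\,
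\mathbf 1_{[\frac aQ,\frac{a+1}Q)}(\xi_i)\,
\mathbf 1_{[\frac v{Q^2},\frac{v+1}{Q^2})}(\xi_{i,a}),
\qquad U=\Phi(X_1,\dotsc,X_M).
\]
Then $x_n=(-1)^nU(n\V\omega)$. Put $p=1+1/L$. The indicator $f$ of any arc satisfies
\[
\|\widehat f\|_p^p\le1+2\sum_{c\ge1}(\pi c)^{-p}\le1+\frac2\pi(L+1)\le L,
\]
and so $\|\widehat f\|_p\le L$. This norm is multiplicative on products of functions of disjoint sets of coordinates. The triangle inequality therefore gives $\|\widehat X_i\|_p\le Q^3L^2=L^{23}$. Distinct $X_i$ also depend on disjoint sets of coordinates. Expanding $\Phi$ into monomials and using \eqref{params}, we obtain
\begin{equation}\label{lp}
\|\widehat U\|_p^p\le(2L^{23})^{pD}\le L^{24D}\le N^{112\delta}.
\end{equation}

\emph{Step 2: truncation.}
Let $\Set C=\{\V c:|\widehat U(\V c)|\ge N^{-5}\}$, and let $\widetilde U$ be the part of the Fourier series of $U$ supported on this finite set. Since $5/L\le\delta$, inequality \eqref{lp} implies
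\begin{align}
\sum_{\V c\in\Set C}|\widehat U(\V c)|&\le N^{5/L}N^{112\delta}\le N^{113\delta},\label{head}\\
\sum_{\V c\notin\Set C}|\widehat U(\V c)|^2&\le N^{-5+5/L}N^{112\delta}\le N^{-4}.\label{tail}
\end{align}
For each $n\in[N]$, the point $n\V\omega$ is uniform on the torus. We apply Parseval's identity and Markov's inequality to \eqref{tail}, and take a union bound over $n$. With probability at least $1-1/N$,
\[
|U(n\V\omega)-\widetilde U(n\V\omega)|\le1/N\qquad\text{for all }n\in[N].
\]
On this event, replacing $U$ by $\widetilde U$ changes any correlation sum of order $s$ by at most $N((1+1/N)^s-1)\le2s$.

\emph{Step 3: summation.}
Since $s$ is odd, the correlation sum after this replacement equals, up to sign,
\[
\sum_{\V c_1,\dotsc,\V c_s\in\Set C}\Big(\prod_{j=1}^s\widehat U(\V c_j)\,e(d_j\V c_j\cdot\V\omega)\Big)\sum_{n=1}^T(-1)^ne\big(n(\V c_1+\dotsb+\V c_s)\cdot\V\omega\big).
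\]
By \eqref{kernel}, its modulus is at most
\[
W(\V\omega)=\sum_{\V c_1,\dotsc,\V c_s\in\Set C}H_N\big((\V c_1+\dotsb+\V c_s)\cdot\V\omega\big)\prod_{j=1}^s|\widehat U(\V c_j)|,
\]
which does not depend on the test. Moreover, $\widehat U$ does not depend on $\V\omega$. Lemma~\ref{lem:kernel} and \eqref{head} thus give $\E W\le(1+\ln N)N^{113\delta s}$. By Markov's inequality, $W\le N^{114\delta s}$ with probability $1-o(1)$. Together with Step~2, this yields
\[
C_s(\V x)\le N^{114\delta s}+2s\le N^{120\delta s}
\]
with probability $1-o(1)$, and all the estimates are uniform in $g$.
\end{IEEEproof}

\end{document}
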